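\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathrm{e}}

\title{On the fluctuations of the giant cluster in preferential attachment graphs}
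\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider site and bond percolation on the preferential attachment graph in which each new vertex brings $m\geqslant 2$ edges and attaches proportionally to degree plus $\delta$. We determine the fluctuations of the size of the giant cluster throughout the supercritical phase. For bond percolation they are Gaussian and of order $\sqrt n$ for every $\delta>-m$, even if the degrees have infinite variance. If vertices are deleted, there are three regimes. The fluctuations are Gaussian of order $\sqrt n$ for $\delta>0$, and Gaussian of order $\sqrt{n\log n}$ in the Barab\'asi--Albert case $\delta=0$. For $\delta<0$ they are of order $n^{m/(2m+\delta)}$, and the limit is neither Gaussian nor stable. The proof combines a martingale analysis of the spectrum of small clusters with a variance bound for the remaining ones.
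\end{abstract}

\maketitle

\section{Introduction}

How much of a network stays connected when its vertices or edges fail at random is one of the basic questions about random graphs. The first answer is usually a law of large numbers for the giant cluster, and the second a limit theorem for its fluctuations. For the Erd\H{o}s--R\'enyi graph the fluctuations are Gaussian \cite{Stepanov,Pittel}. Central limit theorems are also known for the configuration model \cite{BarbourRollin,Janson20} and for classes of inhomogeneous random graphs \cite{BBS,MaSun}.

Preferential attachment graphs \cite{BA,DMS} are the standard model of a growing network with power-law degrees, and for them the first answer is well understood. Bollob\'as and Riordan \cite{BR} proved that the Barab\'asi--Albert graph keeps a giant cluster however small the fraction of retained vertices is. Dereich and M\"orters \cite{DM} obtained a law of large numbers for a variant with random out-degrees. For fixed out-degree $m\geqslant 2$, the law of large numbers for bond percolation is due to Alimohammadi, Borgs and Saberi \cite{ABS} and to Hazra, van der Hofstad and Ray \cite{HHR}, who also computed the critical value.

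Less is known at second order. There are central limit theorems for local statistics such as degree counts \cite{RS}. There are also fluctuation results for growing trees, where a giant cluster requires the retention probability to tend to one \cite{Bertoin,Berzunza}. To our knowledge, no limit law for the fluctuations of the giant cluster has been proved for $m\geqslant 2$. Recent simulations by Nogawa and Hasegawa \cite{NH} show that the answer cannot simply be copied from the static models. For the network of \cite{DMS} with heavy degree tails they find non-Gaussian limits, except in the case of bond percolation. They also observe that these limits are in general not stable, although the scaling exponent is the one of the stable limit theorem.

In this paper we solve the problem for site percolation, bond percolation and their combination, for all supercritical parameters. In particular, we prove the behaviour just described and identify the non-Gaussian limit.

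Our starting point is an idea of Alberti, Boenkost and Cordero \cite{ABC}. They study a dynamic random graph whose components are hit at a rate essentially proportional to their size. The numbers of components of sizes $1,\dots,d$ then form an autonomous system, which they split into a drift and a martingale. Its fluctuations solve the linearised equation, and a single scalar noise drives all $d$ coordinates. We show that percolation clusters in a preferential attachment graph have the same structure, once size is replaced by attachment weight. The scalar that takes over for heavy degree tails is the total weight of the undeleted vertices. In \cite{ABC} the order $d$ is fixed and the giant component is not considered, so our main task is to remove the truncation. We do this by encoding the graph in independent variables and by using the late vertices to connect large clusters to the giant.

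Section~\ref{sec:model} contains the model and the results. Section~\ref{sec:proofs} begins with the encoding and an outline of the argument, and then gives the proofs. Some elementary estimates are collected in Section~\ref{sec:aux}, and Appendix~\ref{app} verifies the criterion for supercriticality.

\subsection*{Notation}
We write $\|\cdot\|_q$ for the $L^q$-norm and $\Rightarrow$ for convergence in distribution. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the model parameters and on $q$, but never on $n$ or $t$. A quantity is called \emph{negligible} if it is $O(n^{-q})$ for every $q$.

\section{Model and main results}\label{sec:model}

\subsection{Percolation on preferential attachment graphs}
Fix an integer $m\geqslant 2$ and a real number $\delta>-m$, and put
\[
a:=m+\delta,\qquad \tau:=2m+\delta,\qquad \chi:=m/\tau\in(0,1).
\]
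Thus $\chi>1/2$ if and only if $\delta<0$. Every edge is oriented from its \emph{tail}, the vertex that created it, to its \emph{head}.

\begin{definition}\label{def:pa}
The graph $G_1$ consists of the vertex $1$ with $m$ loops. The \emph{weight} of a vertex $v$ in $G_t$ is
\[
W_t(v):=\deg_t(v)+\delta=a+\operatorname{indeg}_t(v),
\]
so that the weights add up to $\tau t$. To obtain $G_{t+1}$, add the vertex $t+1$ and $m$ edges with tail $t+1$. Given $G_t$, their heads are independent, and each equals $v$ with probability $W_t(v)/(\tau t)$.
\end{definition}

Fix $s,p\in(0,1]$ with $sp<1$. Independently of each other and of the graphs, each vertex $v$ is \emph{open} ($\xi_v=1$) with probability $s$, and each edge $e$ is \emph{retained} ($\xi_e=1$) with probability $p$. Vertices that are not open are \emph{closed}. A \emph{cluster} of $G_t$ is a connected component of the graph formed by the open vertices and the retained edges between them. Bond percolation is the case $s=1$ and site percolation is the case $p=1$.

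Let $L_t$ be the largest number of vertices in a cluster of $G_t$. Let $S_t$ be the number of open vertices and $O_t$ their total weight. The centred open weight is
\begin{equation}\label{eq:D}
D_t:=O_t-s\tau t=\sum_{v\leqslant t}(\xi_v-s)W_t(v).
\end{equation}

\subsection{The cluster spectrum}

\begin{definition}
A cluster of $G_t$ has \emph{type} $\bc=(k,j)$ if it has $k$ vertices and exactly $j$ edges of $G_t$, retained or not, have their head in it. Its \emph{order} is $|\bc|:=k+j$ and its \emph{weight} is $w(\bc):=ak+j$. We write $X_{t,\bc}$ for the number of clusters of type $\bc$, and call $(X_{t,\bc})_{|\bc|\leqslant K}$ the \emph{cluster spectrum up to order $K$}.
\end{definition}

For $x=(x_\bc)_\bc$ and $o\in[0,1]$ define the polynomials
\begin{equation}\label{eq:P}
\begin{split}
P_\bc(x,o):={}&\chi(1-sp)\,w(\bc-(0,1))\,x_{\bc-(0,1)}\\
&+s\sum_{r=0}^m\binom mr(1-po)^{m-r}
\sum_{\bc_1+\dots+\bc_r+(1,r)=\bc}\ \prod_{i=1}^r\frac{p\,w(\bc_i)x_{\bc_i}}{\tau}.
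\end{split}
\end{equation}
The first term is absent if $j=0$, and for $r=0$ the inner sum is $\mathbf 1_{\bc=(1,0)}$. Since $P_\bc$ involves only types of order less than $|\bc|$, the recursions
\begin{align}
(1+\chi w(\bc))\,\fx_\bc&=P_\bc(\fx,s),\label{eq:x}\\
\chi(1+w(\bc))\,\gamma_\bc&=\sum_{\bc'}\frac{\partial P_\bc}{\partial x_{\bc'}}(\fx,s)\,\gamma_{\bc'}-\frac1\tau\frac{\partial P_\bc}{\partial o}(\fx,s)\label{eq:gamma}
\end{align}
have unique solutions. These are nonnegative, because $P_\bc$ has nonnegative coefficients in $x$ and is nonincreasing in $o$. Moreover $\gamma_{(1,0)}=sp(1-sp)^{m-1}/(1+a)>0$. Set
\[
\theta:=s-\sum_{\bc=(k,j)}k\,\fx_\bc,\qquad
\kappa:=\sum_{\bc=(k,j)}k\,\gamma_\bc\in(0,\infty].
\]

\subsection{Results for the giant cluster}
Define
\[
p_*:=\frac{\max(\delta,0)}{2\big(am+\sqrt{m(m-1)a(a+1)}\big)},\qquad
\sigma_n:=\begin{cases}
\sqrt n&\text{if }s=1\text{ or }\delta>0,\\
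\sqrt{n\log(2n)}&\text{if }s<1\text{ and }\delta=0,\\
n^\chi&\text{if }s<1\text{ and }\delta<0.
\end{cases}
\]

\begin{theorem}[Law of large numbers]\label{thm:lln}
For every type $\bc$ and every $q\geqslant2$, we have $\|X_{n,\bc}-n\fx_\bc\|_q=O(\sigma_n)$. If $sp>p_*$, then $\theta>0$. If $\theta>0$, then $L_n/n\to\theta$ in $L^2$.
\end{theorem}

\begin{remark}
The law of large numbers for $L_n$ is known for closely related attachment rules \cite{ABS,HHR}, and $p_*$ is the critical value found in \cite{HHR}. We give a proof in order to keep the paper self-contained. The next theorem assumes only that $\theta>0$. It therefore covers all $sp>p_*$, and all $s$ and $p$ with $sp<1$ when $\delta\leqslant0$.
\end{remark}

Our main result is the following. Write $\zeta_v:=\lim_n n^{-\chi}\deg_n(v)$; this limit exists by Lemma~\ref{lem:urn}.

\begin{theorem}[Fluctuations of the giant cluster]\label{thm:main}
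Suppose that $\theta>0$.
\begin{enumerate}
\item[(i)] If $s=1$ or $\delta>0$, there is $V\in(0,\infty)$ such that $\Var(L_n)/n\to V$ and
\[
\frac{L_n-\E L_n}{\sqrt n}\Rightarrow N(0,V).
\]
\item[(ii)] If $s<1$ and $\delta=0$, then $\kappa<\infty$ and
\[
\frac{L_n-\E L_n}{\sqrt{n\log n}}\Rightarrow N\big(0,\kappa^2m(m+1)s(1-s)\big).
\]
\item[(iii)] If $s<1$ and $\delta<0$, then $\kappa<\infty$ and
\[
\frac{L_n-\E L_n}{n^{\chi}}\to\kappa Z\quad\text{in }L^2,\qquad Z:=\sum_{v\geqslant1}(\xi_v-s)\zeta_v .
\]
The variable $Z$ is nondegenerate and satisfies $\Pb[|Z|>x]\leqslant C\exp(-cx^{\tau/a})$. Since $\tau/a>2$, it is neither Gaussian nor stable.
\end{enumerate}
In cases \textup{(ii)} and \textup{(iii)} we have, for every type $\bc$,
\begin{equation}\label{eq:linear}
\|L_n-\E L_n-\kappa D_n\|_2=o(\sigma_n),\qquad
\|X_{n,\bc}-n\fx_\bc+\gamma_\bc D_n\|_2=o(\sigma_n).
\end{equation}
\end{theorem}

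\begin{remark}
Equation~\eqref{eq:linear} is the counterpart of the single driving noise in \cite{ABC}. It also explains the difference between deleting edges and deleting vertices. The hubs have random degrees of order $n^\chi$, but the total weight is deterministic. In bond percolation the hubs belong to the giant cluster, and the small clusters do not notice how the weight is divided among them. In site percolation each hub is lost with probability $1-s$, together with all its weight. The three regimes are those familiar from urn schemes \cite{Janson04}, and $O_t$ is itself an urn.
\end{remark}

\begin{remark}
The constant $V$ is the limit as $K\to\infty$ of the explicit integrals \eqref{eq:VK}. We centre at $\E L_n$ and do not prove that this can be replaced by $\theta n$. We also leave open a functional version of the theorem, the critical case, and the epidemic models simulated in \cite{NH}.
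\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Representation by independent pointers}\label{sec:pointers}
We use a version of the copying, or redirection, construction of preferential attachment \cite{KR}. Call the vertices and the edges \emph{nodes}. The vertex $t$ and its $m$ edges are \emph{born} at time $t$. As a node $y$, a vertex has weight $w(y)=a$ and an edge has weight $w(y)=1$.

The loops at vertex $1$ point to vertex $1$. Every edge $e$ born at a time $t+1\geqslant2$ independently chooses a \emph{pointer} $\pi_e$ among the nodes born by time $t$, with $\Pb[\pi_e=y]=w(y)/(\tau t)$. Following the pointers from $e$ leads to a vertex, which we declare to be the head of $e$. The nodes born by time $t$ that lead to $v$, including $v$ itself, have total weight $W_t(v)$. Hence this construction yields the graphs of Definition~\ref{def:pa}. Let $\cF_t$ be generated by the pointers and the variables $\xi$ of the nodes born by time $t$.

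Call an edge open if its head is open, and closed otherwise; this is the \emph{status} of the edge. Let $H_t$ be the graph on the open nodes born by time $t$ with the following \emph{links}.
\begin{itemize}
\item Every open edge $e$ has a \emph{pointer link} to $\pi_e$.
\item Every open retained edge with an open tail has a \emph{tail link} to that tail.
\end{itemize}
A component of $H_t$ consists of the vertices of a cluster and of all edges with head in that cluster. A cluster of type $\bc$ thus corresponds to a component with $|\bc|$ nodes and weight $w(\bc)$.

Fix $n$, and consider only nodes born by time $n$. Let $\cG$ be generated by all the variables $\xi$, the statuses of all nodes, and the pointers of the closed edges.

\begin{lemma}\label{lem:indep}
Given $\cG$, the pointers of the open edges are independent. If $e$ is open and born at time $t+1\geqslant2$, then $\Pb[\pi_e=y\mid\cG]=w(y)/O_t$ for every open node $y$ born by time $t$.
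\end{lemma}

\begin{proof}
Prescribe the statuses of all nodes. They occur if and only if the variables $\xi_v$ take the prescribed values and every edge points to a node with the same prescribed status as its own. This is a product event in independent variables.
\end{proof}

\subsection{Structure of the proof}
Let
\[
L_{t,K}:=S_t-\sum_{\bc=(k,j):\,|\bc|\leqslant K}kX_{t,\bc}
\]
be the number of vertices in clusters of order greater than $K$. It is a linear function of a finite autonomous system, which we analyse in Subsection~\ref{sec:spectrum} along the lines of \cite{ABC}. Rate equations of this kind for growing graphs go back at least to \cite{CHKNS}.

The difference $L_{n,K}-L_n$ counts the vertices in clusters of intermediate order. In Subsection~\ref{sec:tail} we show that its variance is a small multiple of $\sigma_n^2$ when $K$ is large. The general scheme of truncating and bounding a variance is also used for the configuration model in \cite{Janson20}. The difficulty here is that changing one early variable may change the status of polynomially many nodes. We therefore need a tail bound for clusters that holds conditionally on all statuses and uniformly in the starting node. Subsection~\ref{sec:limit} combines the two parts.

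\subsection{The spectrum up to order $K$}\label{sec:spectrum}
In this subsection $K\geqslant1$ is fixed and constants may depend on it. Let $\bY_t:=(S_t,O_t,(X_{t,\bc})_{|\bc|\leqslant K})$, with the types listed by increasing order. Define a polynomial map $F$ by
\[
F_S(\by):=s,\qquad F_O(\by):=sa+\chi y_O,\qquad
F_\bc(\by):=-\chi w(\bc)y_\bc+P_\bc\big((y_{\bc'})_{\bc'},y_O/\tau\big).
\]
By \eqref{eq:x}, the vector $\by^*:=(s,s\tau,(\fx_\bc)_\bc)$ satisfies $F(\by^*)=\by^*$.

\begin{lemma}\label{lem:drift}
We have
\[
\bY_{t+1}-\bY_t=F(\bY_t/t)+\Delta\bM_{t+1}+O(1/t),
\]
where the error is $\cF_t$-measurable and vanishes in the first two coordinates. The $\Delta\bM_{t+1}$ are bounded martingale differences. Their conditional covariance matrix is $\Sigma(\bY_t/t)+O(1/t)$ for a matrix-valued polynomial $\Sigma$.
\end{lemma}

\begin{proof}
Condition on $\cF_t$. The head of each new edge is, independently, closed with probability $1-O_t/(\tau t)$, and in a cluster of type $\bc$ with probability $w(\bc)X_{t,\bc}/(\tau t)$. This gives the drift of $S$ and $O$ exactly.

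The probability that two new heads lie in the same cluster of order at most $K$ is $O(1/t)$. Outside this event, $X_{t+1,\bc}-X_{t,\bc}$ is the sum of three terms:
\begin{itemize}
\item minus the number of new edges with head in a cluster of type $\bc$;
\item the number of new edges $e$ with $\xi_{t+1}\xi_e=0$ and head in a cluster of type $\bc-(0,1)$;
\item the indicator that $t+1$ is open and that its retained edges with open head, say $r$ in number, hit clusters whose types satisfy $\bc_1+\dots+\bc_r+(1,r)=\bc$.
\end{itemize}
The expectations of these terms are $-\chi w(\bc)X_{t,\bc}/t$ and the two terms of \eqref{eq:P}. Their joint law with the increments of $S$ and $O$ depends polynomially on $\bY_t/t$. All increments are bounded, so the exceptional event contributes $O(1/t)$ to the first and second moments.
\end{proof}

Put $\bU_t:=\bY_t-t\by^*$. Its second coordinate is $D_t$.

\begin{lemma}\label{lem:Lq}
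For every $q\geqslant2$, we have $\|\bU_n\|_q=O(\sigma_n)$.
\end{lemma}

\begin{proof}
If $s=1$, the first two coordinates vanish. Otherwise, apply Lemma~\ref{lem:recursion} to them with $\lambda=0$ and $\lambda=\chi$ respectively, and note that
\begin{equation}\label{eq:sum}
\sum_{t\leqslant n}(n/t)^{2\chi}\leqslant C\sigma_n^2\qquad\text{if }s<1.
\end{equation}
For the remaining coordinates we use induction. By Lemma~\ref{lem:drift},
\[
U_{t+1,\bc}=\Big(1-\frac{\chi w(\bc)}t\Big)U_{t,\bc}+\Delta M_{t+1,\bc}+r_t .
\]
The polynomial $P_\bc$ involves only earlier coordinates and is Lipschitz on the bounded range of $\bY_t/t$. Hence $\|r_t\|_q\leqslant C\sigma_t/t$ by the induction hypothesis. Lemma~\ref{lem:recursion} with $\lambda=0$ gives $\|U_{n,\bc}\|_q\leqslant C(\sqrt n+\sum_{t\leqslant n}\sigma_t/t)\leqslant C\sigma_n$.
\end{proof}

Since $\sigma_t/t$ decays polynomially, Markov's inequality shows that for every $\varepsilon>0$ the event
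\begin{equation}\label{eq:conc}
\big\{|\bU_t|>\varepsilon t\text{ for some }t\in[n/5,n]\big\}
\end{equation}
has negligible probability. Also $L_{n,K}/n\to\theta_K$ in $L^2$, where
\[
\theta_K:=s-\sum_{|\bc|\leqslant K}k\fx_\bc\downarrow\theta\quad\text{as }K\to\infty.
\]

\begin{lemma}\label{lem:truncated}
In case \textup{(i)} of Theorem~\ref{thm:main} there is $V_K\geqslant0$ such that $\Var(L_{n,K})/n\to V_K$ and $(L_{n,K}-\E L_{n,K})/\sqrt n\Rightarrow N(0,V_K)$. In cases \textup{(ii)} and \textup{(iii)}, the second relation in \eqref{eq:linear} holds, and
\[
\|L_{n,K}-\E L_{n,K}-\kappa_KD_n\|_2=o(\sigma_n),\qquad\text{where }\kappa_K:=\sum_{|\bc|\leqslant K}k\gamma_\bc.
\]
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $F$ at $\by^*$. It is triangular, with diagonal entries $0$, $\chi$ and $-\chi w(\bc)$. Taylor's formula and Lemma~\ref{lem:Lq} with $q=4$ give
\begin{equation}\label{eq:lin}
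\bU_{t+1}=(I+J/t)\bU_t+\Delta\bM_{t+1}+\mathbf R_t,\qquad\|\mathbf R_t\|_2\leqslant C\sigma_t^2/t^2 .
\end{equation}

Consider case (i). If $s=1$, discard the first two coordinates, which vanish. All diagonal entries of $J$ are then smaller than some $\lambda\in(0,1/2)$. With $\Phi$ as in Lemma~\ref{lem:recursion} for the matrix $J$, we obtain
\[
\bU_n=\sum_{t=2}^n\Phi(t,n)\Delta\bM_t+\text{a term of $L^2$-norm }O(n^\lambda).
\]
The summands are bounded by $Cn^\lambda=o(\sqrt n)$. The conditional covariance of $\Delta\bM_t$ is bounded and converges in $L^1$ to $\Sigma(\by^*)$. Write $L_{n,K}-n\theta_K=\mathbf l^{\top}\bU_n$ for a fixed vector $\mathbf l$. By Lemma~\ref{lem:recursion} and dominated convergence, the conditional variances of the $\mathbf l^\top\Phi(t,n)\Delta\bM_t/\sqrt n$ have a sum that converges in $L^1$ to
\begin{equation}\label{eq:VK}
V_K:=\int_0^1\mathbf l^{\top}u^{-J}\,\Sigma(\by^*)\,(u^{-J})^{\top}\mathbf l\,\mathrm du .
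\end{equation}
This gives the limit of the variance, and the martingale central limit theorem gives the limit in distribution.

In cases (ii) and (iii), let $A$ be the block of $J$ indexed by types, and put $b_\bc:=\tau^{-1}\partial_oP_\bc(\fx,s)$. Equation~\eqref{eq:gamma} says that $(\chi I-A)\gamma=-b$. Therefore the vector $\bz_t:=(U_{t,\bc}+\gamma_\bc D_t)_{|\bc|\leqslant K}$ satisfies a recursion of the form \eqref{eq:lin} with $A$ in place of $J$. The diagonal of $A$ is negative, so Lemma~\ref{lem:recursion} with $\lambda=0$ yields
\[
\|\bz_n\|_2\leqslant C\Big(\sqrt n+\sum_{t\leqslant n}\sigma_t^2/t^2\Big)=o(\sigma_n).
\]
Here we used that the sum is $O(\log^2n)$ in case (ii) and $O(n^{2\chi-1})$ in case (iii). The claim for $L_{n,K}$ follows because $\|S_n-sn\|_2=O(\sqrt n)$ and $\E D_n=0$.
\end{proof}

\subsection{Clusters of intermediate order}\label{sec:tail}
From now on we assume that $\theta>0$, and the constants $c,C$ do not depend on $K$. Put $\ell:=\lfloor n^{1/4}\rfloor$.

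For an edge $e$, let $H_t^e$ be $H_t$ with the pointer link of $e$ erased, if there is one. The statuses are left unchanged. Let $\cG^e:=\cG\vee\sigma(\pi_e)$, and let $N^e(y)$ be the number of nodes in the component of $y$ in $H^e_n$, with $N^e(y):=0$ if $y$ is closed. We also allow $e=\varnothing$, which means that nothing is erased and $\cG^\varnothing=\cG$.

\begin{lemma}\label{lem:tail}
There are $\cG^e$-measurable variables $\Delta^e\geqslant0$, with $\max_e\E\Delta^e$ negligible, such that for all $e$, all nodes $y$ and all $k\geqslant1$,
\begin{equation}\label{eq:tail}
\Pb[k<N^e(y)\leqslant\ell\mid\cG^e]\leqslant C\ee^{-ck}+\Delta^e .
\end{equation}
Moreover, outside an event of negligible probability, exactly one cluster of $G_n$ has order greater than $\ell$, and it has more than $\ell$ vertices.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Put $B:=8/s$ and $\eta:=1/(64(m+1)^2B)$. All estimates below are uniform in $e$.

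\emph{Step 1: typical statuses.}
Call a time $t$ \emph{active} if the vertex $t$ is open and its first two edges are open, retained and different from $e$. At an active time, the targets of the two pointers become connected in $H_t^e$. Except for at most one $t\geqslant 2$, the conditional probability given $\cF_{t-1}$ that $t$ is active equals $sp^2(O_{t-1}/(\tau(t-1)))^2$.

Put $c_1:=s^3p^2/20$. By \eqref{eq:conc} and Azuma's inequality, the following $\cG$-measurable event $A_1$ has a complement of negligible probability:
\begin{itemize}
\item $O_t\geqslant s\tau t/2$ for all $t\in[n/5,n]$;
\item there are at least $c_1n$ active times in $(n/4,n/2]$;
\item there are at least $c_1\eta n$ active times in $((1-\eta)n,n]$.
\end{itemize}

\emph{Step 2: a macroscopic component at time $n/2$.}
This is the sprinkling argument of \cite{AKS}. Let $K_0$ be a large constant and $n_0:=\lfloor n/4\rfloor$. Call a component of $H^e_{n_0}$ \emph{large} if it has more than $K_0$ nodes. Erasing a link removes at most $2K_0$ vertices from such components. By \eqref{eq:conc} and $\theta_{K_0}\geqslant\theta$, the large components therefore contain at least $\theta n/5$ vertices, outside an event of negligible probability. There are at most $(m+1)n/K_0$ large components.

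Condition on $\cG^e$ and on the pointers of the edges born by time $n_0$, and suppose that this bound and $A_1$ hold. If no component of $H^e_{\lfloor n/2\rfloor}$ has at least $\theta n/15$ vertices, then the large components can be split into two classes, each with at least $\theta n/15$ vertices, that are not connected to each other in $H^e_{\lfloor n/2\rfloor}$.

Put $c_2:=a\theta/(15\tau)$. By Lemma~\ref{lem:indep} and $O_t\leqslant\tau n$, each active time in $(n/4,n/2]$ connects the two classes of a given split with probability at least $c_2^2$, independently of the other times. The probability that some split stays unconnected is thus at most
\[
2^{(m+1)n/K_0}\exp(-c_1c_2^2n).
\]
We fix $K_0$ so large that this is exponentially small.

Put $n_1:=\lfloor(1-\eta)n\rfloor$. Call nodes and times \emph{old} up to time $n_1$ and \emph{young} afterwards. Let $\cH$ be generated by $\cG^e$ and the pointers of the old edges. Let $A\in\cH$ be the event that $A_1$ holds and that $H^e_{\lfloor n/2\rfloor}$ has a component with at least $\theta n/15$ vertices. We have shown that $\Pb[A^c]$ is negligible.

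On $A$, let $\Gamma$ be such a component, chosen measurably. We claim that on $A$, for every open node $y$ and every $k\leqslant\ell$,
\begin{equation}\label{eq:claim}
\Pb[N^e(y)>k,\ y\text{ is not connected to }\Gamma\text{ in }H^e_n\mid\cH]\leqslant C\ee^{-ck}.
\end{equation}
This implies the lemma. Indeed, a component with at most $\ell$ nodes does not meet $\Gamma$, so \eqref{eq:tail} holds with $\Delta^e:=\Pb[A^c\mid\cG^e]$. The last assertion follows by taking $e=\varnothing$ and $k=\ell$, and summing over $y$.

In the proof of \eqref{eq:claim} we condition on $\cH$, work on $A$, and may assume that $k\geqslant4(m+1)$.

\emph{Step 3: a large component has many old nodes.}
Explore the component of $y$ by examining one discovered node at a time. When $z$ is examined, reveal its pointer if it is an edge whose pointer is not yet known. Also reveal, for each young open edge whose pointer is not yet known, whether it points to $z$. All other links at $z$ are already known.

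The unrevealed pointers remain independent, and each is conditioned to avoid the examined nodes. During the first $k$ steps these nodes have weight at most $\tau\ell$, whereas $O_t\geqslant s\tau n/4$ for $t\geqslant n_1$. Hence an unrevealed pointer equals any given node with probability at most $B/n$.

Say that a young time is \emph{touched} once a node born at that time has been discovered. Let $\nu_i$ be the number of times first touched in step $i$, with $\nu_i:=0$ after the exploration has ended. Tail links join nodes born at the same time. So a new time is touched only if the pointer of $z$ lands on one of the at most $(m+1)(\eta n+1)$ young nodes, or if one of the at most $m(\eta n+1)$ young edges points to $z$. It follows that
\[
\E[\ee^{\nu_i}\mid\text{past}]\leqslant\exp\big((\ee-1)(2m+1)(\eta+1/n)B\big)\leqslant\exp\Big(\frac1{8(m+1)}\Big).
\]
By Markov's inequality, $\nu_1+\dots+\nu_k\leqslant k/(4(m+1))$ with probability at least $1-\exp(-k/(8(m+1)))$. In that case at most $m+1+k/4\leqslant k/2$ young nodes are examined in the first $k$ steps. Therefore
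\begin{equation}\label{eq:old}
\Pb[N^e(y)>k,\ \text{the component of $y$ has fewer than $k/2$ old nodes}\mid\cH]\leqslant\ee^{-ck}.
\end{equation}

\emph{Step 4: old nodes get connected to $\Gamma$.}
Call an active young time a \emph{bridge} if its first edge points into $\Gamma$. Each active young time is a bridge with probability at least $c_2$, independently of the others. So there are at least $c_1c_2\eta n/2$ bridges, except with probability $\ee^{-cn}$.

Now condition also on the pointers of the first edges, and then on all remaining pointers except those of the second edges of the bridges. The omitted pointers are still independent, with the laws given in Lemma~\ref{lem:indep}. Let $\widehat{\mathcal C}$ be the component of $y$ in $H^e_n$ without the omitted pointer links. It is determined by what we have conditioned on.

Both endpoints of an omitted link are connected to $\Gamma$ in $H_n^e$. Hence, if $y$ is not connected to $\Gamma$, its component equals $\widehat{\mathcal C}$ and no omitted pointer falls into $\widehat{\mathcal C}$. If $\widehat{\mathcal C}$ has at least $k/2$ old nodes and the number of bridges is as above, the latter event has probability at most
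\[
\Big(1-\frac{\min(a,1)\,k}{2\tau n}\Big)^{c_1c_2\eta n/2}\leqslant\ee^{-ck}.
\]
Together with \eqref{eq:old}, this proves \eqref{eq:claim}.
\end{proof}

\begin{lemma}\label{lem:variance}
There are constants $\varepsilon_K\to0$ such that, for every $K$,
\[
\limsup_{n\to\infty}\sigma_n^{-2}\Var(L_{n,K}-L_n)\leqslant C\varepsilon_K .
\]
\end{lemma}

\begin{proof}
To a component with more than $K$ and at most $\ell$ nodes, assign its number of vertices. To every other component assign $0$. Let $T$ be the sum of these values over the components of $H_n$. Let $g(y)$ be the value of the component of $y$, with $g(y):=0$ if $y$ is closed. Define $T^e$ and $g^e$ in the same way for $H^e_n$.

By Lemma~\ref{lem:tail}, $L_{n,K}-L_n=T$ outside an event of negligible probability. Both sides are bounded by $n$ in absolute value, so it suffices to bound $\Var T$.

Put $\varepsilon_K:=C\sum_{k\geqslant K}(k+1)^2\ee^{-ck}$ with the constants from \eqref{eq:tail}. Then $\E[g^e(y)^2\mid\cG^e]\leqslant\varepsilon_K+n\Delta^e$ for all $y$. By the Cauchy--Schwarz inequality, every $\cG^e$-measurable set $\cN$ of nodes satisfies
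\begin{equation}\label{eq:set}
\E\Big[\Big(\sum_{y\in\cN}g^e(y)\Big)^2\Big]\leqslant\varepsilon_K\,\E|\cN|^2+\text{a negligible term}.
\end{equation}
This includes the case $e=\varnothing$.

We apply the Efron--Stein inequality to $T$ as a function of the independent variables $\xi_v$, $\xi_e$ and $\pi_e$. Replace one of them by an independent copy, and mark the resulting objects by a prime. The primed configuration has the same law as the original one. If the replacement changes $H_n$, we are in one of three cases. We omit negligible terms from the bounds.

\emph{The retention variable of an edge $e$ changes.}
Only the components of $e$ and of its tail $v$ are affected, so
\[
|T-T'|\leqslant g(e)+g(v)+g'(e)+g'(v).
\]
By \eqref{eq:set}, this contributes at most $C\varepsilon_K$ to $\E(T-T')^2$.

\emph{The pointer of $e$ changes, and $e$ is open in both configurations.}
Then all statuses agree, and both graphs arise from the same graph $H^e_n$ by adding one link. We have
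\[
|T-T^e|\leqslant g(e)+g^e(e)+g^e(\pi_e),
\]
and likewise for $T'$. Since $\pi_e$ is $\cG^e$-measurable, the contribution is again at most $C\varepsilon_K$.

\emph{The status of a node $x$ changes, because its own variable $\xi_x$ or $\pi_x$ is replaced.}
This requires $s<1$. By symmetry we may assume, at the cost of a factor $2$, that $x$ is closed in the original configuration.

Let $\cD_x$ consist of $x$ and all nodes whose chain of pointers passes through $x$. Exactly these nodes change their status, and they are connected to each other in $H_n'$. The links from $\cD_x$ to other nodes are tail links and, if $x$ is an edge, the pointer link of $x$. Let $\cN$ be the set of nodes born at the same time as some node of $\cD_x$. Then
\[
|T-T'|\leqslant g'(x)+g(\pi'_x)+\sum_{y\in\cN}g(y),
\]
where the middle term is absent if $x$ is a vertex.

The pointer $\pi'_x$ is independent of the original configuration. On the event that $x$ is closed, the set $\cN$ is $\cG$-measurable, because $\cG$ contains the pointers of the closed edges. Also $|\cN|\leqslant(m+1)|\cD_x|$. If $x$ is born at time $t$, then \eqref{eq:set} and Lemma~\ref{lem:urn} bound the contribution by $C\varepsilon_K(n/t)^{2\chi}$.

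Summing over the $O(n)$ variables gives
\[
\Var T\leqslant C\varepsilon_K\Big(n+\mathbf 1_{s<1}\sum_{t\leqslant n}(n/t)^{2\chi}\Big)+o(1),
\]
and \eqref{eq:sum} completes the proof.
\end{proof}

\subsection{The limit theorems}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
The first assertion is Lemma~\ref{lem:Lq}, and the second is proved in Appendix~\ref{app}. If $\theta>0$, summing \eqref{eq:tail} over the vertices gives
\[
\E|L_{n,K}-L_n|\leqslant Cn\ee^{-cK}+o(1).
\]
Since $L_{n,K}/n\to\theta_K$ and $\theta_K\to\theta$, we obtain $L_n/n\to\theta$ in probability. The convergence holds in $L^2$ because $L_n\leqslant n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first cases (ii) and (iii). By Lemma~\ref{lem:D}, $\|D_n\|_2/\sigma_n$ has a positive finite limit. Lemmas~\ref{lem:truncated} and~\ref{lem:variance} then give
\[
|\kappa_K-\kappa_{K'}|\leqslant C(\sqrt{\varepsilon_K}+\sqrt{\varepsilon_{K'}}),
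\]
so $\kappa=\lim_K\kappa_K$ is finite. The same two lemmas show that
\[
\limsup_n\sigma_n^{-1}\|L_n-\E L_n-\kappa D_n\|_2\leqslant C\big(\sqrt{\varepsilon_K}+\kappa-\kappa_K\big).
\]
Letting $K\to\infty$ proves \eqref{eq:linear}. Assertions (ii) and (iii) now follow from Lemma~\ref{lem:D}.

In case (i), these lemmas show in the same way that $\sqrt{V_K}$ is a Cauchy sequence. Let $V:=\lim_KV_K$. As $K\to\infty$, the variables $(L_{n,K}-\E L_{n,K})/\sqrt n$ approximate $(L_n-\E L_n)/\sqrt n$ in $L^2$, in the sense of Lemma~\ref{lem:variance}. Hence $\Var(L_n)/n\to V$ and $(L_n-\E L_n)/\sqrt n\Rightarrow N(0,V)$.

It remains to prove that $V>0$, for which we bound $V_K$ from below uniformly in $K$. For a node $x$ whose variable $\xi_x$ is nondegenerate, put
\[
I_x:=\E[L_{n,K}\mid\xi_x=1]-\E[L_{n,K}\mid\xi_x=0].
\]
Bessel's inequality gives $\Var(L_{n,K})\geqslant\sum_x\Var(\xi_x)I_x^2$. Note that, given $G_n$, the variable $L_{n,K}$ is nondecreasing in every $\xi_x$.

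If $s<1$, then $I_v$ is at least the probability that $v$ lies in a cluster of order greater than $K$, given that $v$ is open. So $\sum_vI_v\geqslant\E L_{n,K}/s$, and the Cauchy--Schwarz inequality yields $V_K\geqslant(1-s)\theta^2/s$.

If $s=1$, then $p<1$. Let $e$ be the first edge of a vertex $t\in(n/2,n]$, and consider the event that
\begin{itemize}
\item the head of $e$ lies in a cluster of $G_{t-1}$ of order greater than $K$,
\item the other $m-1$ edges of $t$ are not retained, and
\item no edge of $G_n$ has head $t$.
\end{itemize}
This event does not depend on $\xi_e$. When it occurs, retaining $e$ increases $L_{n,K}$ by one. Its probability is at least
\[
\frac{a\,\E L_{t-1,K}}{\tau(t-1)}\,(1-p)^{m-1}\prod_{i=t}^{n-1}\Big(1-\frac1i\Big)^m
\geqslant\Big(\frac{a\theta}\tau-o(1)\Big)(1-p)^{m-1}3^{-m}.
\]
Thus $I_e\geqslant c$ for at least $n/2$ edges once $n$ is large, with $c$ independent of $K$. It follows that $\inf_KV_K>0$.
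\end{proof}

\section{Some auxiliary results}\label{sec:aux}

Besides the inequalities of Azuma and Burkholder, we use two standard results.
\begin{itemize}
\item The Efron--Stein inequality \cite[Theorem~3.1]{BLM}. A square-integrable function $f$ of finitely many independent variables satisfies $\Var f\leqslant\frac12\sum_i\E(f-f^{(i)})^2$, where $f^{(i)}$ is obtained by replacing the $i$th variable with an independent copy.
\item The martingale central limit theorem \cite[Chapter~3]{HH}. Suppose that the entries in row $n$ of a martingale difference array are bounded by constants tending to zero, and that their conditional variances have a sum converging in probability to a constant $V$. Then the row sums converge in distribution to $N(0,V)$.
\end{itemize}

\begin{lemma}\label{lem:recursion}
Let $\lambda\geqslant0$. Let $A$ be either a real triangular matrix with diagonal entries less than $\lambda$, or the scalar $\lambda$. Put $\Phi(t,n):=\prod_{i=t}^{n-1}(I+A/i)$. Then
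\[
|\Phi(t,n)|\leqslant C(n/t)^\lambda,\qquad
\Phi(\lceil un\rceil,n)\to u^{-A}\quad\text{for }u\in(0,1].
\]
Suppose that $\bz_{t+1}=(I+A/t)\bz_t+\mathbf m_{t+1}+\mathbf r_t$, where $\bz_1$ and the martingale differences $\mathbf m_t$ are uniformly bounded. Then
\begin{equation}\label{eq:voc}
\bz_n=\Phi(1,n)\bz_1+\sum_{t=2}^n\Phi(t,n)(\mathbf m_t+\mathbf r_{t-1}),
\end{equation}
and for $q\geqslant2$,
\[
\|\bz_n\|_q\leqslant C\Big(\sum_{t\leqslant n}(n/t)^{2\lambda}\Big)^{1/2}+C\sum_{t<n}(n/t)^\lambda\|\mathbf r_t\|_q .
\]
\end{lemma}

\begin{proof}
Conjugating $A$ by a diagonal matrix makes its off-diagonal entries as small as we wish. So there is an operator norm in which $|I+A/i|\leqslant1+\lambda/i$ for all large $i$, and this gives the bound on $\Phi$. The limit follows from $I+A/i=\exp(A/i+O(i^{-2}))$. Equation~\eqref{eq:voc} holds by induction. The last bound follows from it by the inequalities of Burkholder and Minkowski.
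\end{proof}

Put $\varphi_n:=\prod_{i=1}^{n-1}(1+\chi/i)$, so that $\varphi_n/n^\chi$ has a positive finite limit.

\begin{lemma}\label{lem:urn}
Let $x$ be a node born at time $t$. For $n\geqslant t$, let $W_n$ be the total weight of $x$ and of the nodes born by time $n$ whose chain of pointers passes through $x$. Then $\E W_n^2\leqslant C(n/t)^{2\chi}$, and $n^{-\chi}W_n$ converges almost surely and in $L^2$. If $x$ is a vertex, then $W_n=W_n(x)$.
\end{lemma}

\begin{proof}
Given $\cF_i$, the increment $W_{i+1}-W_i$ is binomial with parameters $m$ and $W_i/(\tau i)$. Hence $W_n/\varphi_n$ is a martingale, and
\[
\E[W_{i+1}(W_{i+1}+1)\mid\cF_i]\leqslant W_i(W_i+1)\Big(1+\frac{2\chi}i+\frac1{i^2}\Big).
\]
Since $W_t\leqslant\tau$, the moment bound follows. In particular, the martingale is bounded in $L^2$ and therefore converges.
\end{proof}

\begin{lemma}\label{lem:D}
Let $s<1$. If $\delta=0$, then $D_n/\sigma_n\Rightarrow N(0,m(m+1)s(1-s))$, and the variances converge. If $\delta<0$, then $D_n/n^\chi\to Z$ in $L^2$, and $Z$ has the properties stated in Theorem~\ref{thm:main}\textup{(iii)}.
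\end{lemma}

\begin{proof}
By Lemma~\ref{lem:drift}, $D_n/\varphi_n$ is a centred martingale whose $t$th increment is bounded by $Ct^{-\chi}$. With $o_t:=O_t/(\tau t)$, the conditional variance of $D_{t+1}$ given $\cF_t$ is
\[
a^2s(1-s)+mo_t(1-o_t),
\]
which tends to $(a^2+m)s(1-s)$ in $L^1$.

If $\delta=0$, then $a=m$ and $\chi=1/2$, so $\sum_{t\leqslant n}(\varphi_n/\varphi_t)^2\sim n\log n$. The increments multiplied by $\varphi_n$ are $O(\sqrt n)=o(\sigma_n)$. The first claim follows from the martingale central limit theorem.

Let $\delta<0$. The $\xi_v$ are independent of the graph. By Lemma~\ref{lem:urn}, the terms with $v>N$ in \eqref{eq:D} contribute at most $Cn^{2\chi}\sum_{v>N}v^{-2\chi}$ to $\E D_n^2$. Each of the first $N$ terms, divided by $n^\chi$, converges in $L^2$. Since $2\chi>1$, it follows that $D_n/n^\chi\to Z$ in $L^2$.

Thus $Z$ is a positive multiple of the limit of the martingale $D_n/\varphi_n$. It is nondegenerate because $D_1=\tau(\xi_1-s)$ is. The first $N$ increments add up to at most $C_1N^{1-\chi}$ in absolute value. The squares of the bounds on the later increments add up to at most $CN^{1-2\chi}$. Azuma's inequality therefore gives
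\[
\Pb[|Z|>2C_1N^{1-\chi}]\leqslant2\ee^{-cN}\qquad\text{for all }N\geqslant1.
\]
This is the stated tail bound, since $1/(1-\chi)=\tau/a$.
\end{proof}

\appendix
\section{Positivity of $\theta$}\label{app}
We prove that $\theta>0$ if $\beta:=sp>p_*$. For $\mu\geqslant0$ put
\[
f(\mu):=\frac1s\sum_\bc\fx_\bc\ee^{-\mu w(\bc)},\qquad
h(\mu):=\frac1{s\tau}\sum_\bc w(\bc)\fx_\bc\ee^{-\mu w(\bc)}.
\]
The total weight of all clusters is $O_t$, so Lemma~\ref{lem:Lq} shows that $h(0)\leqslant1$. Also $f'=-\tau h$.

The process $L_{t,K}$ is nondecreasing in $t$. It increases whenever the new vertex is open and its first edge is retained and has its head in a cluster of order greater than $K$. By Lemma~\ref{lem:Lq}, the probability of this event has a limit, which is at least $s^2p(1-h(0))$. Hence $\theta_K\geqslant s^2p(1-h(0))$ for every $K$, and it suffices to show that $h(0)<1$.

Multiplying \eqref{eq:x} by $\ee^{-\mu w(\bc)}/s$ and summing over $\bc$ gives
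\[
f+mh=m(1-\beta)\ee^{-\mu}h+\ee^{-a\mu}\big(1-\beta+\beta\ee^{-\mu}h\big)^m .
\]
Suppose that $h(0)=1$, and put $u:=1-h$ and $z:=1-\ee^{-\mu}h$. Then $u$ is increasing and concave with $u(0)=0$. As $\mu\downarrow0$, we have $z\to0$ and $\mu+u=O(z)$.

Insert $f(\mu)=f(0)-\tau\mu+\tau\int_0^\mu u$ and expand to second order. The terms of order zero and one cancel, and we obtain
\begin{equation}\label{eq:expansion}
2\tau\int_0^\mu u=2m\mu u+(m+a^2)\mu^2+2am\beta\mu z+m(m-1)\beta^2z^2+O(z^3).
\end{equation}
The left-hand side is at most $2\tau\mu z$. Since $m\geqslant2$, the ratio $z/\mu$ must therefore stay bounded. By concavity, $u/\mu$ has a finite limit $R-1\geqslant0$, and then $z/\mu\to R$.

Dividing \eqref{eq:expansion} by $\mu^2$ and letting $\mu\downarrow0$ gives
\[
\tau(R-1)=2m(R-1)+m+a^2+2am\beta R+m(m-1)\beta^2R^2.
\]
Using $\tau=2m+\delta$ and $a=m+\delta$, we can rewrite this as
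\[
\delta=2am\beta+\frac{a(a+1)}R+m(m-1)\beta^2R
\geqslant2\beta\Big(am+\sqrt{m(m-1)a(a+1)}\Big).
\]
Hence $\beta\leqslant p_*$, a contradiction. \qed

\end{document}
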